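\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Weighted inequalities for discrete ultraspherical semigroups]
{A short proof of the weighted inequalities for discrete ultraspherical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the weighted $\ell^p$ inequalities of Betancor, Castro, Fari\~na and Rodr\'iguez-Mesa for the maximal operators and Littlewood-Paley functions of the heat and Poisson semigroups of the discrete ultraspherical Laplacian $\Delta_\lambda$. Since $\Delta_\lambda$ is tridiagonal, the $(n,m)$ entry of a function of $\Delta_\lambda$ is unchanged when a polynomial of degree less than $|n-m|$ is subtracted from the function. Subtracting a Jackson mean yields all the kernel estimates that are needed. The argument also gives the weighted weak type $(1,1)$ of the heat $g$-functions of every order. We include a short proof of the transplantation theorem of the same authors.
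\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Weighted inequalities for the discrete Hilbert transform and the discrete Hardy-Littlewood maximal operator go back to Hunt, Muckenhoupt and Wheeden \cite{HMW}. Ciaurri, Gillespie, Roncal, Torrea and Varona \cite{CGRTV} proved such inequalities for the maximal operators and the square function attached to the Laplacian on $\Z$. Betancor, Castro, Fari\~na and Rodr\'iguez-Mesa \cite{BCFR} then treated the difference operator on $\N=\{0,1,2,\dots\}$ given by the recurrence relation of the ultraspherical polynomials. Our purpose is to prove their results in a simpler way.

Fix $\lambda>0$, and let $\mathcal{P}_n^\lambda$ be the ultraspherical polynomial of degree $n$ and order $\lambda$ (\cite[\S 4.7]{Sz}), normalized by $\mathcal{P}_n^\lambda(1)=1$. The functions
$$
\phi_n^\lambda(\theta):=c_n^\lambda\,\mathcal{P}_n^\lambda(\cos\theta)(\sin\theta)^\lambda,\qquad
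c_n^\lambda:=\left(\frac{\Gamma(\lambda)(2\lambda)_n(n+\lambda)}{\sqrt{\pi}\,\Gamma(\lambda+1/2)\,n!}\right)^{1/2},\qquad n\in\N,
$$
form an orthonormal basis of $L^2(0,\pi)$. They are the images of the functions $\varphi_n^\lambda$ of \cite{BCFR} under the unitary map $F\mapsto F(\cos\theta)\sqrt{\sin\theta}$, and they satisfy
\begin{equation}\label{rec}
2\cos\theta\,\phi_n^\lambda=a_n^\lambda\phi_{n+1}^\lambda+a_{n-1}^\lambda\phi_{n-1}^\lambda,\qquad
a_n^\lambda:=\left(\frac{(n+2\lambda)(n+1)}{(n+\lambda)(n+\lambda+1)}\right)^{1/2}.
\end{equation}
Terms with index $-1$ are always understood to be zero. By \eqref{rec}, the unitary operator $\mathcal{F}_\lambda f:=\sum_n f(n)\phi_n^\lambda$ from $\ell^2(\N)$ onto $L^2(0,\pi)$ diagonalizes
$$
\Delta_\lambda f(n):=a_n^\lambda f(n+1)-2f(n)+a_{n-1}^\lambda f(n-1),\quad n\in\N.
$$
Namely,
\begin{equation}\label{diag}
\mathcal{F}_\lambda(\Delta_\lambda f)=-\sigma\,\mathcal{F}_\lambda f,\qquad \sigma(\theta):=2-2\cos\theta=4\sin^2(\theta/2).
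\end{equation}

Let $1\leq p<\infty$. A positive sequence $w$ belongs to $A_p(\N)$ when
$$
\sup_I\Big(\frac{1}{\#I}\sum_{n\in I}w(n)\Big)\Big(\frac{1}{\#I}\sum_{n\in I}w(n)^{-1/(p-1)}\Big)^{p-1}<\infty,
$$
where $I$ runs over the finite intervals of $\N$, and the second factor means $\max_I 1/w$ if $p=1$. Taking intervals with two points we see that $w(n)$ and $w(n+1)$ are comparable, so $\Delta_\lambda$ is bounded on the weighted space $\ell^p(\N,w)$. On this space the heat and Poisson semigroups are given by
\begin{equation}\label{sub}
W_t^\lambda f:=e^{t\Delta_\lambda}f,\qquad
P_t^\lambda f(n):=\frac{1}{2\sqrt{\pi}}\int_0^\infty\frac{te^{-t^2/(4u)}}{u^{3/2}}\,W_u^\lambda f(n)\,du,\qquad t>0.
\end{equation}
The convergence of the integral will follow from \eqref{dom} below. Writing $T_t^\lambda$ for either semigroup, we set
$$
T_*^\lambda f(n):=\sup_{t>0}|T_t^\lambda f(n)|,\qquad
g_{T^\lambda}^k(f)(n):=\left(\int_0^\infty|t^k\partial_t^kT_t^\lambda f(n)|^2\frac{dt}{t}\right)^{1/2}.
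$$

\begin{teo}\label{Th1}
Let $\lambda>0$ and let $k\geq1$ be an integer. Each of the operators $W_*^\lambda$, $P_*^\lambda$, $g_{W^\lambda}^k$ and $g_{P^\lambda}^k$ is bounded

(i) on $\ell^p(\N,w)$, whenever $1<p<\infty$ and $w\in A_p(\N)$;

(ii) from $\ell^1(\N,w)$ into $\ell^{1,\infty}(\N,w)$, whenever $w\in A_1(\N)$.
\end{teo}

This is \cite[Theorem 1.1]{BCFR}, together with assertion (ii) for $g_{W^\lambda}^k$, $k\geq2$, which was left open in \cite[Remark 4.1]{BCFR} and of which we know no earlier proof.

In \cite{BCFR} the kernels are written as sums of modified Bessel functions against linearization coefficients. Their regularity is proved only for comparable $n$ and $m$, so a local Calder\'on-Zygmund theorem has to be developed. An ergodic maximal theorem and Krivine's theorem are also used. Arenas, Ciaurri and Labarga later worked with general Jacobi expansions, without linearization coefficients. For the maximal operators \cite{ACL1} they verify the hypotheses of the same local theorem by integrating by parts in integrals of Jacobi polynomials (see also \cite{BD}). For the $g$-functions with $1<p<\infty$ \cite{ACL3} they reduce matters to the Chebyshev case and $k=1$, by means of their transplantation theorem \cite{ACLT} and Krivine's theorem, and settle that case by computations with Bessel functions.

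None of these tools enters our proof of Theorem \ref{Th1}. The kernels have the form $\int_0^\pi\Omega\,\phi_n^\lambda\phi_m^\lambda\,d\theta$. By \eqref{rec}, we may subtract from $\Omega$ any cosine polynomial of degree less than $|n-m|$, and after that it suffices to take absolute values inside the integral. In this way the maximal operators are dominated pointwise by the Hardy-Littlewood maximal function. The $g$-functions, for both semigroups and all orders at once, turn out to be norms of ordinary Calder\'on-Zygmund operators. No localization is needed, because the kernels satisfy a H\"older condition of order $\min\{\lambda,1/2\}$ globally.

Subtracting a polynomial is a classical way of bounding the entries of functions of band matrices; see Demko, Moss and Smith \cite{DMS} and Benzi and Golub \cite{BG}. It is a discrete form of the finite propagation speed method of Cheeger, Gromov and Taylor \cite{CGT}; compare Carne \cite{Ca}. Here the uniform boundedness of the $\phi_n^\lambda$ lets us measure the error of approximation in $L^1$ rather than in $L^\infty$, in the spirit of the Plancherel-type estimates of \cite{DOS}.

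The second theorem of \cite{BCFR} concerns the transplantation operator $\mathcal{T}_{\lambda,\mu}:=\mathcal{F}_\mu^{-1}\mathcal{F}_\lambda$. It plays no role in our proof of Theorem \ref{Th1}, but it follows quickly from the same preliminaries.

\begin{teo}\label{Th2}
Let $\lambda,\mu>1/2$, $1\leq p<\infty$ and $w\in A_p(\N)$. If $p>1$, then $\mathcal{T}_{\lambda,\mu}$ extends from the finitely supported sequences to an operator on $\ell^p(\N,w)$ such that
$$
C^{-1}\|f\|_{\ell^p(\N,w)}\leq\|\mathcal{T}_{\lambda,\mu}f\|_{\ell^p(\N,w)}\leq C\|f\|_{\ell^p(\N,w)}.
$$
If $p=1$, it extends to a bounded operator from $\ell^1(\N,w)$ into $\ell^{1,\infty}(\N,w)$.
\end{teo}

The case of power weights and $p>1$ is due to Askey and Wainger \cite{AW}. Theorem \ref{Th2} contains \cite[Theorem 1.2]{BCFR}, where $\lambda,\mu>1$, and is in turn contained in \cite[Theorem 1.1]{ACLT}, which covers a larger range of parameters. As in \cite{ACLT} we start from Green's formula. In our range there are no boundary terms, and since we only ask for H\"older regularity, the Cauchy-Schwarz inequality completes the argument.

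Section \ref{S2} states the classical results that we take for granted and proves two lemmas. Theorem \ref{Th1} is proved in Sections \ref{S3} and \ref{S4}, and Theorem \ref{Th2} in Section \ref{S5}.

The letter $C$ stands for positive constants that depend only on fixed data such as $\lambda$, $\mu$, $k$, $p$ and $w$.

\section{Calder\'on-Zygmund operators and ultraspherical kernels}\label{S2}

We use two classical theorems on weights. The first one says that the Hardy-Littlewood maximal operator
$$
\mathcal{M}f(n):=\sup_{I\ni n}\frac{1}{\#I}\sum_{m\in I}|f(m)|,\quad n\in\N,
$$
has properties (i) and (ii) of Theorem \ref{Th1} (\cite{Mu} and \cite[Section 8]{HMW}). The second one is the usual vector-valued Calder\'on-Zygmund theorem (\cite{RRT} and \cite{RT}), for the space of homogeneous type $\N$ with its natural distance and the counting measure. From now on $\HH$ is a separable Hilbert space.

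\begin{teo}\label{CZ}
Let $S:\ell^2(\N)\to\ell^2_\HH(\N)$ be a bounded linear operator with $\HH$-valued matrix $K$, that is, $Sf(n)=\sum_mK(n,m)f(m)$ for finitely supported $f$. Assume that, for some $0<\delta\leq1$,
\begin{gather}
\|K(n,m)\|_\HH\leq\frac{C}{|n-m|},\label{size}\\
\|K(n,m)-K(\ell,m)\|_\HH+\|K(m,n)-K(m,\ell)\|_\HH\leq C\frac{|n-\ell|^\delta}{|n-m|^{1+\delta}},\label{reg}
\end{gather}
whenever $n\neq m$ and $2|n-\ell|\leq|n-m|$. Then $f\mapsto\|Sf(\cdot)\|_\HH$ satisfies the bounds (i) and (ii) of Theorem \ref{Th1} for finitely supported $f$.
\end{teo}

About ultraspherical polynomials we need the standard bound (\cite[Theorem 7.32.2]{Sz}), valid for every $\lambda>0$,
\begin{equation}\label{szego}
|\mathcal{P}_n^\lambda(\cos\theta)|\leq C\min\big\{1,((n+1)\sin\theta)^{-\lambda}\big\},\quad n\in\N,\ 0<\theta<\pi,
\end{equation}
and the identity (\cite[(4.7.14) and (4.7.27)]{Sz})
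\begin{equation}\label{step}
\mathcal{P}_{j+1}^\lambda(x)=x\mathcal{P}_j^\lambda(x)-\frac{j}{2\lambda+1}(1-x^2)\mathcal{P}_{j-1}^{\lambda+1}(x),\quad j\in\N.
\end{equation}
They imply that $\phi_n^\lambda(\theta)$ is H\"older continuous in $n$ at the scale $1/\theta$. Related bounds for differences of neighbouring Jacobi functions are used in \cite{ACLT}.

\begin{lema}\label{L1}
Let $0<\delta\leq\min\{\lambda,1\}$. For $n,\ell\in\N$ and $0<\theta<\pi$,
$$
|\phi_n^\lambda(\theta)|\leq C\min\{1,(n+1)\theta\}^\delta\quad\mbox{ and }\quad
|\phi_n^\lambda(\theta)-\phi_\ell^\lambda(\theta)|\leq C\min\{1,|n-\ell|\theta\}^\delta.
$$
\end{lema}

\begin{proof}
Since $c_n^\lambda$ is comparable to $(n+1)^\lambda$, the first estimate follows from \eqref{szego}. It gives the second one when $h\theta\geq1$, where $h:=|n-\ell|$. Next, \eqref{step} can be written as
$$
\phi_{j+1}^\lambda=\frac{c_{j+1}^\lambda}{c_j^\lambda}\cos\theta\,\phi_j^\lambda-\frac{j\,c_{j+1}^\lambda}{(2\lambda+1)c_{j-1}^{\lambda+1}}\sin\theta\,\phi_{j-1}^{\lambda+1},
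$$
the last term being absent for $j=0$. The first quotient is $1+O(1/(j+1))$ and the second is $O(1)$. Hence the first estimate, for $\lambda$ and for $\lambda+1$, yields
$$
|\phi_{j+1}^\lambda(\theta)-\phi_j^\lambda(\theta)|\leq C\Big(\frac{|\phi_j^\lambda(\theta)|}{j+1}+\theta\Big)\leq C\big(\theta^\delta(j+1)^{\delta-1}+\theta\big).
$$
The sum of the right hand side over $h$ consecutive values of $j$ is at most $C((h\theta)^\delta+h\theta)$. This settles the case $h\theta<1$.
\end{proof}

By a \emph{symbol} we mean a bounded, measurable, even and $2\pi$-periodic function $\Omega:\R\to\HH$. Its kernel is
$$
K_\Omega(n,m):=\int_0^\pi\Omega(\theta)\phi_n^\lambda(\theta)\phi_m^\lambda(\theta)\,d\theta,\quad n,m\in\N.
$$
Let $\psi(s):=c\,(\sin(s/4)/s)^4$ be the Jackson kernel, with $c$ chosen so that $\int_\R\psi=1$. It is even and nonnegative, and $\int_\R s^2\psi(s)\,ds<\infty$. Its Fourier transform $\widehat{\psi}(\xi)=\int_\R\psi(s)e^{-is\xi}ds$ vanishes for $|\xi|\geq1$, being a multiple of the fourfold convolution of $\chi_{[-1/4,1/4]}$. For $h\in\R$ and $d>0$ we put
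$$
D_h\Omega(\theta):=\Omega(\theta+h)-2\Omega(\theta)+\Omega(\theta-h),\qquad
R_d\Omega(\theta):=-\frac12\int_\R D_{s/d}\Omega(\theta)\,\psi(s)\,ds.
$$
If $\Omega$ is of class $C^2$ on $[\theta-|h|,\theta+|h|]$, Taylor's formula gives
\begin{equation}\label{taylor}
D_h\Omega(\theta)=h^2\int_{-1}^1(1-|u|)\,\Omega''(\theta+uh)\,du.
\end{equation}

The next lemma accounts for all the cancellation in the kernel estimates behind Theorem \ref{Th1}.

\begin{lema}\label{L2}
If $\Omega$ is a symbol and $0<d\leq|n-m|$, then
$$
K_\Omega(n,m)=\int_0^\pi R_d\Omega(\theta)\,\phi_n^\lambda(\theta)\phi_m^\lambda(\theta)\,d\theta.
$$
\end{lema}

\begin{proof}
The function $\Omega-R_d\Omega=\int_\R\Omega(\cdot-s/d)\psi(s)\,ds$ is even and $2\pi$-periodic. Its $j$-th Fourier coefficient is that of $\Omega$ multiplied by $\widehat{\psi}(j/d)$, and so vanishes for $|j|\geq d$. Thus $\Omega-R_d\Omega$ is a polynomial in $\cos\theta$ of degree less than $d$, with coefficients in $\HH$. By \eqref{rec}, $(\cos\theta)^j\phi_m^\lambda$ is a linear combination of the $\phi_i^\lambda$ with $|i-m|\leq j$, and it is therefore orthogonal to $\phi_n^\lambda$ when $0\leq j<d$.
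\end{proof}

\section{Proof of Theorem \ref{Th1} for maximal operators}\label{S3}

Let $1\leq p<\infty$ and $w\in A_p(\N)$. It is enough to prove that
\begin{equation}\label{dom}
P_*^\lambda f\leq W_*^\lambda f\leq C\mathcal{M}f,\quad f\in\ell^p(\N,w).
\end{equation}
The first inequality holds because the integral in \eqref{sub} is an average of $W_u^\lambda f(n)$ with respect to a probability measure.

By \eqref{diag}, the matrix of $W_t^\lambda$ is the kernel of the scalar symbol $\Omega_t:=e^{-t\sigma}$. Since $\sin^2\theta\leq\sigma(\theta)$,
$$
|\Omega_t''(\theta)|=|4t^2\sin^2\theta-2t\cos\theta|\,e^{-t\sigma(\theta)}\leq Cte^{-t\sigma(\theta)/2}.
$$
Put $r:=1+\sqrt{t}$. As $\sigma(\theta)\geq4\theta^2/\pi^2$ on $(-\pi,\pi)$, the norms in $L^1(-\pi,\pi)$ satisfy $\|\Omega_t\|_1\leq C/r$ and $\|\Omega_t''\|_1\leq Cr$. Then \eqref{taylor} gives $\|R_d\Omega_t\|_1\leq Cr/d^2$. The $\phi_n^\lambda$ are uniformly bounded by Lemma \ref{L1}. Using the definition of the kernel when $|n-m|\leq r$, and Lemma \ref{L2} with $d=|n-m|$ otherwise, we obtain
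$$
|K_{\Omega_t}(n,m)|\leq\frac{Cr}{(r+|n-m|)^2},\quad n,m\in\N.
$$
(The off-diagonal bound $C\sqrt{t}/|n-m|^2$ also appears, with a different proof, in \cite[Section 3]{ACL1}.)

Since $W_t^\lambda$ is bounded on $\ell^p(\N,w)$, it is given by its matrix on the whole of this space. Splitting the sum dyadically and recalling that $r\geq1$, we conclude that
$$
|W_t^\lambda f(n)|\leq C\sum_{j=0}^\infty\frac{1}{4^jr}\sum_{|m-n|\leq2^jr}|f(m)|\leq C\mathcal{M}f(n),\quad n\in\N,\ t>0.
$$
This proves \eqref{dom}. \qed

\section{Proof of Theorem \ref{Th1} for Littlewood-Paley functions}\label{S4}

We first prove a multiplier theorem of Mikhlin type.

\begin{propo}\label{mult}
Let $\Omega$ be a symbol of class $C^2$ on $(0,2\pi)$ such that $\|\Omega''(\theta)\|_\HH\leq C\theta^{-2}$ for $0<\theta\leq\pi$. Then the operator
$$
S_\Omega f(n):=\int_0^\pi\Omega(\theta)\,\mathcal{F}_\lambda f(\theta)\,\phi_n^\lambda(\theta)\,d\theta,\quad n\in\N,
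$$
satisfies the hypotheses of Theorem \ref{CZ} with $\delta=\min\{\lambda,1/2\}$.
\end{propo}

\begin{proof}
The matrix of $S_\Omega$ is $K_\Omega$. Parseval's identity, applied to each coordinate in an orthonormal basis of $\HH$, gives
$$
\sum_{n\in\N}\|S_\Omega f(n)\|_\HH^2=\int_0^\pi\|\Omega(\theta)\|_\HH^2\,|\mathcal{F}_\lambda f(\theta)|^2\,d\theta\leq C\|f\|_{\ell^2(\N)}^2.
$$

Since $\Omega(2\pi-\theta)=\Omega(\theta)$, the bound on $\Omega''$ persists on $(0,3\pi/2]$. Hence $\|D_h\Omega(\theta)\|_\HH\leq Ch^2/\theta^2$ for $0<\theta<\pi$ and all $h\in\R$. This follows from \eqref{taylor} if $|h|\leq\theta/2$, and from the boundedness of $\Omega$ otherwise. As $D_h\Omega$ is also uniformly bounded, we get
$$
\|R_d\Omega(\theta)\|_\HH\leq\frac{C}{(1+d\theta)^2},\quad 0<\theta<\pi,\ d>0.
$$

Now let $n\neq m$ and $2|n-\ell|\leq|n-m|$, and take $d:=|n-m|/2$. Both $|n-m|$ and $|\ell-m|$ are at least $d$, so Lemma \ref{L2} applies to $(n,m)$ and to $(\ell,m)$ with this same $d$. By Lemma \ref{L1},
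\begin{gather*}
\|K_\Omega(n,m)\|_\HH\leq C\int_0^\infty(1+d\theta)^{-2}\,\mathrm{d}\theta=\frac{C}{d},\\
\|K_\Omega(n,m)-K_\Omega(\ell,m)\|_\HH\leq C\int_0^\infty\frac{(|n-\ell|\theta)^\delta}{(1+d\theta)^2}\,\mathrm{d}\theta=C\frac{|n-\ell|^\delta}{d^{1+\delta}},
\end{gather*}
where the last integral converges because $\delta<1$. As $K_\Omega$ is symmetric, \eqref{size} and \eqref{reg} follow.
\end{proof}

We turn to $g_{T^\lambda}^k$. Let $a=1$ for the heat semigroup and $a=1/2$ for the Poisson semigroup. By \eqref{diag} and \eqref{sub}, $\mathcal{F}_\lambda(T_t^\lambda f)=e^{-t\sigma^a}\mathcal{F}_\lambda f$ for finitely supported $f$. In the variable $u=\log t$ we have
$$
t^k\partial_t^ke^{-t\sigma(\theta)^a}=\Phi(u+b(\theta)),\qquad \Phi(u):=(-e^u)^k\exp(-e^u),\quad b:=a\log\sigma,
$$
and $\Phi$ is a Schwartz function because $k\geq1$. Take $\HH=L^2(\R)$ and $\Omega(\theta):=\Phi(\cdot+b(\theta))$, with $\Omega:=0$ on $2\pi\Z$. Since $dt/t=du$,
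$$
g_{T^\lambda}^k(f)(n)=\|S_\Omega f(n)\|_\HH,\quad n\in\N.
$$
Translations preserve the norm of $\HH$, so $\Omega$ is a symbol. It is smooth on $(0,2\pi)$, where $b'(\theta)=a\cot(\theta/2)$, and the chain rule gives
$$
\|\Omega''(\theta)\|_\HH\leq|b'(\theta)|^2\|\Phi''\|_\HH+|b''(\theta)|\,\|\Phi'\|_\HH\leq C\theta^{-2},\quad 0<\theta\leq\pi.
$$
Proposition \ref{mult} and Theorem \ref{CZ} now yield (i) and (ii) for $g_{T^\lambda}^k$ and finitely supported $f$.

It remains to pass to a general $f\in\ell^p(\N,w)$, where $1\leq p<\infty$ and $w\in A_p(\N)$. For fixed $t$ and $n$, the functional $f\mapsto\partial_t^kT_t^\lambda f(n)$ is continuous on $\ell^p(\N,w)$. In the heat case it equals $\Delta_\lambda^kW_t^\lambda f(n)$. In the Poisson case we may differentiate under the integral sign in \eqref{sub}, and continuity follows, because $\sup_u|W_u^\lambda f(n)|\leq Cw(n)^{-1/p}\|f\|_{\ell^p(\N,w)}$ by Section \ref{S3}. Hence Fatou's lemma gives
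$$
g_{T^\lambda}^k(f)(n)\leq\liminf_{N\to\infty}g_{T^\lambda}^k(f\chi_{[0,N]})(n),\quad n\in\N.
$$
A second application of Fatou's lemma, to the $p$-th powers if $p>1$ and to the characteristic functions of the level sets if $p=1$, completes the proof of Theorem \ref{Th1}. \qed

\section{Proof of Theorem \ref{Th2}}\label{S5}

The operator $\mathcal{T}_{\lambda,\mu}$ is unitary on $\ell^2(\N)$, and its matrix $K(n,m):=\int_0^\pi\phi_n^\mu\phi_m^\lambda\,d\theta$ satisfies $|K|\leq1$. Since $\phi_n^\lambda(\pi-\theta)=(-1)^n\phi_n^\lambda(\theta)$, we have $K(n,m)=0$ when $n-m$ is odd. Let then $n,m,\ell$ have the same parity, with $n\neq m$, and write
$$
d:=|n-m|,\qquad h:=|n-\ell|,\qquad N:=n+m+1.
$$
We claim that
\begin{equation}\label{claim}
|K(n,m)|\leq\frac{C}{d}\quad\mbox{ and }\quad|K(n,m)-K(\ell,m)|\leq C\frac{h^{1/2}}{d^{3/2}},\quad\mbox{ if }2h\leq d.
\end{equation}
For $d\leq4|\lambda-\mu|$ this follows from $|K|\leq1$, so we assume that $d>4|\lambda-\mu|$.

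According to \cite[(4.7.11)]{Sz},
$$
-(\phi_m^\lambda)''+\frac{\lambda(\lambda-1)}{\sin^2\theta}\,\phi_m^\lambda=(m+\lambda)^2\phi_m^\lambda.
$$
The Wronskian of $\phi_n^\mu$ and $\phi_m^\lambda$ is $O((\sin\theta)^{\lambda+\mu-1})$, so it tends to zero at $0$ and at $\pi$. Green's formula and the symmetry about $\pi/2$ give
\begin{equation}\label{green}
E(n,m)K(n,m)=2\big(\mu(\mu-1)-\lambda(\lambda-1)\big)J(n,m),
\end{equation}
where
$$
E(n,m):=(n+\mu)^2-(m+\lambda)^2,\qquad
J(n,m):=\int_0^{\pi/2}\frac{\phi_n^\mu(\theta)}{\sin\theta}\,\frac{\phi_m^\lambda(\theta)}{\sin\theta}\,d\theta.
$$
We apply Lemma \ref{L1} with $\delta=\min\{\lambda,\mu,1\}$. Since $\delta>1/2$, we have $\int_0^\infty\min\{1,y\theta\}^{2\delta}\theta^{-2}\,d\theta=Cy$ for $y\geq0$, and the Cauchy-Schwarz inequality yields
$$
|J(n,m)|\leq CN,\qquad|J(n,m)-J(\ell,m)|\leq C\sqrt{hN}.
$$
Factoring the differences of squares and using that $2h\leq d\leq N$ and $d>4|\lambda-\mu|$, we also get
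$$
|E(n,m)|,\ |E(\ell,m)|\geq\frac{Nd}{8},\qquad|E(n,m)-E(\ell,m)|=h(n+\ell+2\mu)\leq ChN.
$$
Therefore \eqref{green} implies that $|K(n,m)|\leq C/d$ and
$$
|K(n,m)-K(\ell,m)|\leq C\left(\frac{\sqrt{hN}}{Nd}+\frac{hN^2}{(Nd)^2}\right)\leq C\frac{h^{1/2}}{d^{3/2}},
$$
which is \eqref{claim}. Interchanging $\lambda$ and $\mu$ gives the same regularity in the second variable.

Thus, for $\varepsilon\in\{0,1\}$, the operator with matrix $K(2n+\varepsilon,2m+\varepsilon)$ satisfies the hypotheses of Theorem \ref{CZ} with $\HH=\mathbb{C}$ and exponent $1/2$. Moreover, $n\mapsto w(2n+\varepsilon)$ belongs to $A_p(\N)$, because for every interval $I$ the set $2I+\varepsilon$ lies in an interval with at most $2\#I$ points. Adding the contributions of the even and the odd indices, we obtain the upper bounds in Theorem \ref{Th2} for finitely supported $f$, and the extensions exist by density.

Finally, let $p>1$. The extension agrees with $\mathcal{T}_{\lambda,\mu}$ on $\ell^2(\N)\cap\ell^p(\N,w)$, since truncations converge in both norms. Hence $f=\mathcal{T}_{\mu,\lambda}\mathcal{T}_{\lambda,\mu}f$ on this dense subspace, and so on all of $\ell^p(\N,w)$. The lower bound for $\mathcal{T}_{\lambda,\mu}$ now follows from the upper bound for $\mathcal{T}_{\mu,\lambda}$. \qed

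\end{document}
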